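\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lft}{\mathit{left}}
\newcommand{\rgt}{\mathit{right}}
\newcommand{\coe}{\mathit{coe}}
\newcommand{\iso}{\mathit{iso}}
\newcommand{\Path}{\mathit{Path}}
\newcommand{\pth}{\mathit{path}}
\newcommand{\pat}{\mathit{at}}
\newcommand{\refl}{\mathit{refl}}
\newcommand{\Nat}{\mathit{Nat}}
\newcommand{\idtype}{\rightsquigarrow}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\bTy}{\mathbf{Ty}}
\newcommand{\bTm}{\mathbf{Tm}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
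\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\Lex}{\mathbf{Lex}}
\newcommand{\LCC}{\mathbf{LCC}}
\newcommand{\Mod}[1]{#1\text{-}\mathbf{Mod}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Type Theories with an Interval as Internal Languages]{Type Theories with an Interval as Internal Languages of $\infty$-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isaev conjectured that the models of a type theory with an interval type and $\Sigma$ types present the $\infty$-category of finitely complete $\infty$-categories.
We prove that the conjecture is false as stated, and that it is true when coercion satisfies the regularity rule.
We also prove the corresponding theorems for $\Pi$ types and for univalent universes.
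Thus HoTT-I, the core theory of the proof assistant Arend, is an internal language of elementary $\infty$-toposes.
We show that it satisfies homotopy canonicity, and we deduce that it is conservative over homotopy type theory.
\end{abstract}

\maketitle

\section{Introduction}

The internal language problem asks for an equivalence between the homotopy theory of models of a dependent type theory and that of a class of structured $\infty$-categories.
One of its first precise forms is due to Isaev \cite{isaev}.
He considered theories in which the interval is an ordinary type, equality is given by path types, transport by an operation $\coe$,
and univalence by a type former $\iso$ with a definitional computation rule.
For such a theory $T$ he constructed a model structure on the category $\Mod{T}$ of its models.
Let $\M(T)$ be the $\infty$-category that it presents, and let $T_\Sigma$ be the basic theory of this kind with $\Sigma$ types.
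Then \cite[Conjecture~1.1]{isaev} states that $\M(T_\Sigma)$ is equivalent to the $\infty$-category $\Lex$ of finitely complete $\infty$-categories.
Similar conjectures are proposed there for richer theories.

We settle this conjecture, together with its versions for $\Pi$ types and for universes.
The answer depends on the rule for coercion in a constant family $A$.
The theory $T_\Sigma$ has the first of the following two rules:
\begin{align}
\coe(\lambda x.\,A, a, \rgt) & \equiv a, \tag{$\sigma$} \\
\coe(\lambda x.\,A, a, i) & \equiv a \quad \text{for every } i : I. \tag{$\rho$}
\end{align}
The second one is called \emph{regularity}.
Let $R_\Sigma$ be $T_\Sigma$ with $\rho$, let $R_\Pi$ be $R_\Sigma$ with $\Pi$ types, and let $R_U$ be $R_\Pi$ with a cumulative hierarchy of universes.
The theory $R_U$ is homotopy type theory with an interval type (HoTT-I), on which the proof assistant Arend is based \cite{isaev-models,arend}.
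For a model $X$, let $LX$ be the localization of its category of contexts at the homotopy equivalences.
Let $\LCC$ be the $\infty$-category of locally cartesian closed $\infty$-categories,
and let $\LCC^U$ be that of locally cartesian closed $\infty$-categories with a hierarchy of univalent universes (see subsection~\ref{sec:univalence}).

\begin{thm}\label{thm:main}
The functor $L$ induces equivalences of $\infty$-categories
\[ \M(R_\Sigma) \simeq \Lex, \qquad \M(R_\Pi) \simeq \LCC, \qquad \M(R_U) \simeq \LCC^U. \]
Under the last one, the models in which every type lies in some universe correspond to the elementary $\infty$-toposes with a universe hierarchy in the sense of \cite{petrowitsch}.
\end{thm}

\begin{thm}\label{thm:false}
There is no equivalence between $\M(T_\Sigma)$ and $\Lex$, nor even between their homotopy categories.
\end{thm}

The source of the failure is that $\sigma$ equips every pointed type with a loop, and nothing forces this loop to be trivial.
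The paper \cite{isaev} also has a presentation of the theory by an eliminator $\coe_0$, which was expected to be equivalent to $T_\Sigma$.
For that presentation the conjecture is true (Remark~\ref{rem:coe0}).

HoTT-I does not satisfy canonicity \cite{arend}, but our construction shows that it does so up to a path.

\begin{thm}\label{thm:canonicity}
In $R_U$ extended with a type $\Nat$ of natural numbers, every closed term of type $\Nat$ is connected to a numeral by a closed term of the path type.
\end{thm}

Combining Theorem~\ref{thm:main} with the main theorem of \cite{petrowitsch}, we also find that HoTT-I is conservative over homotopy type theory (Corollary~\ref{cor:conservative}).
We do not treat the further features of Arend, such as inductive types with conditions.

For theories with Martin-L\"of identity types, the corresponding conjectures were stated by Kapulkin and Lumsdaine \cite{kl}.
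They were proved for finite limits by Kapulkin and Szumi{\l}o \cite{ks} and Nguyen and Uemura \cite{nu}.
The case of $\Pi$ types was treated by Cherradi \cite{cherradi} and Petrowitsch \cite{petrowitsch}, and that of universes by Maruyama \cite{maruyama} and Petrowitsch.
These results do not imply Theorem~\ref{thm:main}.
Our models and their morphisms must respect many more equations: paths are exactly functions on a type $I$, coercion is regular, and coercion along $\iso$ computes.
Theorem~\ref{thm:false} shows that equations of this kind can change the homotopy theory.
The closest earlier result for an interval type is \cite{isaev-models}, which interprets a basic version of HoTT-I in a class of model categories.
Homotopy canonicity was proved for cubical type theory by Coquand, Huber and Sattler \cite{chs}, and for homotopy type theory by Kapulkin and Sattler and by Bocquet \cite{bocquet}.

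As in \cite{nu,petrowitsch}, we use Cisinski's approximation theorem, but we apply it to finite limits of models, so that no free models have to be analysed.
It reduces Theorem~\ref{thm:main} to the statement that every structure-preserving functor $C \to LX$ is induced by a strict morphism $Y \to X$.
We obtain $Y$ by Artin gluing.
Gluing for univalent theories goes back to Shulman \cite{shulman-inverse}, gluing along a cubical set of terms is used in \cite{chs},
and Maruyama uses a different gluing construction to map to a prescribed model of identity types.
The main new difficulty is to satisfy regularity and the computation rule for $\iso$ simultaneously, over a given model.
We do this by attaching labels to types, from which a line $\lambda j.\,\iso(s,j)$ can be recognized and its argument $s$ recovered.

Section~\ref{sec:theories} recalls the theories and proves that $L$ is conservative and preserves finite limits.
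Section~\ref{sec:gluing} constructs the glued model and proves Theorem~\ref{thm:canonicity}.
Sections \ref{sec:comparison} and~\ref{sec:counterexample} prove Theorems \ref{thm:main} and~\ref{thm:false}.
We assume Grothendieck's axiom of universes.
Objects of $\Mod{T}$ and $\Lex$ are small with respect to a fixed universe, while presheaves and auxiliary models may be large.

\section{Theories with an interval type and their localizations}
\label{sec:theories}

This section fixes the theories and establishes the properties of $L$ which do not depend on regularity.
Throughout it, $T$ is any of $T_\Sigma$, $R_\Sigma$, $R_\Pi$ and $R_U$.

\subsection{Rules}

A model is a contextual category $X$ with operations which interpret the rules and commute with substitution.
Morphisms preserve everything strictly.
We also write $X$ for the category of contexts, and we identify contexts with representable objects of the category $\Psh(X)$ of presheaves of sets.
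Types and terms form a map of presheaves $\tau : \Tm \to \Ty$, whose pullbacks to contexts are the display maps $\Gamma.A \to \Gamma$.

The theory $T_\Sigma$, which is $\coe_1 + \sigma + \Path + \mathit{wUA} + \Sigma$ in the notation of \cite{isaev}, has the following structure in every context.
\begin{enumerate}
\item A type $I$ with terms $\lft$ and $\rgt$.
\item For a type $x : I \vdash D$ and terms $d : D[\lft]$ and $i : I$, a term $\coe(\lambda x.\,D,d,i)$ of type $D[i]$.
It satisfies $\coe(\lambda x.\,D,d,\lft) \equiv d$ and the rule $\sigma$.
\item For $a : D[\lft]$ and $b : D[\rgt]$, a type $\Path(\lambda x.\,D,a,b)$.
Operations $\pth$ and $\pat$ give a bijection between its terms and the terms $x : I \vdash t : D$ with $t[\lft] \equiv a$ and $t[\rgt] \equiv b$.
For constant $D$ we denote this type by $a \idtype b$.
\item For an \emph{isomorphism datum} $s = (A,B,f,g,p,q)$ and a term $j : I$, a type $\iso(s,j)$ such that
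\[ \iso(s,\lft) \equiv A, \quad \iso(s,\rgt) \equiv B, \quad \coe(\lambda j.\,\iso(s,j),a,\rgt) \equiv f[a]. \]
Here $x : A \vdash f : B$ and $y : B \vdash g : A$, while $p$ and $q$ are families of paths from $g[f]$ to $x$ and from $f[g]$ to $y$.
\item $\Sigma$ types with the $\eta$ rule.
\end{enumerate}
The theory $R_\Sigma$ adds $\rho$, and $R_\Pi$ adds $\Pi$ types with the $\beta$ and $\eta$ rules.
The theory $R_U$ adds closed types $U_n$ for $n \geq 0$, together with injective operations $\mathit{El}$ from terms of $U_n$ to types.
Their images $\Ty_n \subseteq \Ty$ are closed under $\Path$, $\iso$, $\Sigma$ and $\Pi$, and they satisfy $I \in \Ty_0$, $\Ty_n \subseteq \Ty_{n+1}$ and $U_n \in \Ty_{n+1}$.
Thus $\Ty_n$ is represented by $U_n$.
All our results also hold if a unit type with the $\eta$ rule is added (to $\Ty_0$, if there are universes).

These are partial Horn theories whose rules are stable under substitution, so the following theorem applies to them.

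\begin{thm}[{\cite[Theorem~3.9 and Proposition~3.11]{isaev}}]\label{thm:isaev}
The category $\Mod{T}$ has a model structure in which all objects are fibrant.
A morphism is a weak equivalence if and only if it induces an equivalence between the homotopy categories of contexts.
Trivial fibrations lift types and terms.
A fibration $f$ lifts every path starting at a term $f(a)$ to a path starting at $a$, and every equivalence out of a type $f(A)$ to an equivalence out of $A$.
\end{thm}

\subsection{Fillers}

We write $i \wedge j$, $i \vee j$ and $\neg i$ for the operations $sq_l$, $sq_r$ and $\mathit{inv}$ on $I$ which are constructed in \cite[subsections 2.2 and 3.2]{isaev}.
The term $\rgt$ is a two-sided unit for $\wedge$ and $\lft$ is absorbing on both sides.
For $\vee$ the roles are reversed, and $\neg$ exchanges the endpoints.
The next lemma is essentially contained in \cite[subsection~2.4]{isaev}.

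\begin{lem}\label{lem:fill}
Let $D$ be a type over $\Gamma \times I^n$, where $n \geq 1$.
Every compatible family of terms on all faces of the cube but one extends to a term of $D$.
If $n = 1$, then the type $\Sigma(b : D[\rgt])\,\Path(\lambda x.\,D,d,b)$ of extensions of $d : D[\lft]$ is contractible, and the same is true for the other endpoint.
\end{lem}
\begin{proof}
Let $n = 1$.
A term $d$ of $D[\lft]$ is extended by $\coe$.
A term $d$ of $D[\rgt]$ is extended by $i \mapsto \coe(\lambda x.\,D[\neg x \vee i],d,\rgt)$, which equals $d$ at $\rgt$ by $\sigma$.
If $n > 1$, choose a coordinate for which both faces are given.
Terms extending these two faces are terms of a path type over $\Gamma \times I^{n-1}$, and the remaining faces form an open box in this type.
We conclude by induction.
Finally, a path between two extensions of $d$ is a filler of a two-dimensional open box.
\end{proof}

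\subsection{Localization}

A homotopy between maps of contexts is a map $\Delta \times I \to \Gamma$.
Path types satisfy the rules of identity types \cite[subsection~2.1]{isaev}, so $X$ is a fibration category whose weak equivalences are the homotopy equivalences \cite{akl}.
Let $\gamma : X \to LX$ be its localization; we often omit $\gamma$ from the notation.
The operation $\wedge$ shows that the projections $\Gamma \times I \to \Gamma$ are homotopy equivalences, and a functor that inverts them identifies homotopic maps.
Hence $LX$ is also the localization at these projections.

Call a functor from $X$ to a finitely complete $\infty$-category \emph{exact} if it preserves the terminal object and pullbacks of display maps, and sends $I$ to a terminal object.
The $\infty$-category $LX$ is finitely complete, $\gamma$ is exact, and every exact functor induces a left exact functor on $LX$ \cite[Section~7.5]{cisinski}.
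If $X$ has $\Pi$ types, then $LX$ is locally cartesian closed and $\gamma$ sends $\Pi$ types, with their evaluation maps, to dependent products \cite{kapulkin}, \cite[Section~7.6]{cisinski}.

We use cubical sets with faces and degeneracies only.
They carry a model structure whose fibrations are defined by lifting against open boxes,
and which presents spaces by sending $K$ to the homotopy colimit of the sets $K_n$ \cite[Section~8.4]{cisinski-test}.
For $P \in \Psh(X)$, let $P^\square(\Delta)$ be the cubical set $n \mapsto P(\Delta \times I^n)$.
Lemma~\ref{lem:fill} says that $\tau^\square(\Delta)$ is a fibration.
In particular, $\Gamma^\square(\Delta)$ is fibrant for every context $\Gamma$.
We write $\PP(-)$ for presheaves of spaces and $y$ for the Yoneda embedding.

\begin{lem}\label{lem:map}
The homotopy type of $\Gamma^\square(\Delta)$ is $\Map_{LX}(\Delta,\Gamma)$, naturally in $\Delta$, $\Gamma$ and $X$.
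\end{lem}
\begin{proof}
Denote this homotopy type by $h(\Delta)$.
The cube category is weakly contractible, so there is a natural map
\[ h(\Delta) = \operatorname*{colim}_n \Hom_X(\Delta \times I^n,\Gamma) \to \operatorname*{colim}_n \Map_{LX}(\Delta \times I^n,\Gamma) \simeq \Map_{LX}(\Delta,\Gamma). \]
The functor $\gamma^* : \PP(LX) \to \PP(X)$ is fully faithful and has a left adjoint $\gamma_!$.
A homotopy $\Delta_1 \times I \to \Delta$ induces a cubical homotopy between maps $\Gamma^\square(\Delta) \to \Gamma^\square(\Delta_1)$, so $h$ lies in the image of $\gamma^*$.
It therefore suffices to show that $\gamma_!$ inverts $\Gamma \to h$.
Every presheaf $Z$ is a colimit of representables, so $\gamma_!$ inverts $Z \times I \to Z$, and hence it inverts all $I$-homotopy equivalences of presheaves.
The map $\Gamma \to \Gamma^{I^n}$ is one of these, since $\wedge$ contracts $I^n$.
Now pass to the colimit over $n$.
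\end{proof}

\begin{cor}\label{cor:display}
Morphisms of the homotopy category of $LX$ are homotopy classes of maps of contexts.
Every map to $\Gamma$ in $LX$ is equivalent over $\Gamma$ to a display map.
If $\Gamma.A \to \Gamma$ is invertible in $LX$, then $A$ has a term.
\end{cor}
\begin{proof}
The first claim is immediate.
Every nonempty context is isomorphic to a closed type, and the empty one is equivalent to $I$.
So it suffices to prove the second claim for a map $f : B \to A$ of closed types, where we take $x : A \vdash \Sigma(b : B)\,(f[b] \idtype x)$.
For the third claim, choose a section up to homotopy and apply $\coe$.
\end{proof}

We will use Cisinski's approximation theorem both for individual models and for the $\infty$-category of all models.

\begin{thm}[{\cite[Theorem~7.6.10]{cisinski}}]\label{thm:approx}
For a left exact functor $\Phi$ between finitely complete $\infty$-categories, the following conditions are equivalent:
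\begin{enumerate}
\item $\Phi$ is an equivalence.
\item $\Phi$ induces an equivalence of homotopy categories.
\item $\Phi$ is conservative, and every map $b \to \Phi(a)$ is equivalent over $\Phi(a)$ to the image of a map with codomain $a$.
\end{enumerate}
\end{thm}

\subsection{Univalent universes}
\label{sec:univalence}

A map $p : \tilde u \to u$ in a finitely complete $\infty$-category $C$ is \emph{univalent} if, for every $c$,
pulling back $p$ defines an inclusion of components $\Map(c,u) \to (C_{/c})^\simeq$.
Equivalently, the space of cartesian squares from any map to $p$ is empty or contractible.

An object of $\LCC^U$ is an object $C$ of $\LCC$ with univalent maps $p_n : \tilde u_n \to u_n$, $n \geq 0$, subject to the following conditions.
The class $\cS_n$ of pullbacks of $p_n$ contains the equivalences, and it is closed under composition, diagonals, and dependent products along its own members.
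Moreover, $p_n$ and $u_n \to 1$ belong to $\cS_{n+1}$.
The mapping spaces of $\LCC^U$ consist of the components of those of $\LCC$ on the functors $F$ with $F(p_n) \simeq p_n$ for all $n$.
The objects in which every map lies in some $\cS_n$ are the elementary $\infty$-toposes with a universe hierarchy of \cite[Definitions 3.1 and~3.4]{petrowitsch}.

The first half of the next lemma is an observation of Licata (see \cite{orton-pitts}), and for $\Phi = \gamma$ the second half is due to Apol and Petrowitsch \cite{ap}.

\begin{lem}\label{lem:univalent}
The universes of a model $X$ of $R_U$ satisfy the univalence axiom.
If $\Phi : X \to \D$ is exact and sends $\Pi$ types to dependent products, then $p = \Phi(U_n.\mathit{El} \to U_n)$ is univalent.
\end{lem}
\begin{proof}
For $A : U_n$, let $E = \Sigma(B : U_n)\,\mathit{Equiv}(A,B)$, where an equivalence is a function with a left inverse and a right inverse.
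The operation $\iso$ gives a map from $E$ to the contractible type $\Sigma(B : U_n)\,(A \idtype B)$, and $\coe$ gives a map back.
Their composite preserves $B$ and the underlying function.
Since being an equivalence is a proposition, $E$ is a retract of a contractible type.
This is the univalence axiom.

Consequently, the space of lifts of any $a : z \to \Phi(U_n)$ to $\Phi(U_n.E)$ is contractible.
Now $\Phi$ sends $\Sigma$ types to composites, $\Pi$ types to dependent products, and the types $x \idtype x'$ to diagonals.
So this is the space of maps $b : z \to \Phi(U_n)$ together with an equivalence $a^*p \simeq b^*p$ over $z$.
That is, it is the fibre of $\Map(z,\Phi(U_n)) \to (\D_{/z})^\simeq$ over $a^*p$.
\end{proof}

By Corollary~\ref{cor:display}, the pullbacks of $U_n.\mathit{El} \to U_n$ in $LX$ are, up to equivalence, the display maps of types in $\Ty_n$.
Hence $LX$ is an object of $\LCC^U$.
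Let $\K_T$ be $\Lex$ if $T$ is $T_\Sigma$ or $R_\Sigma$, $\LCC$ if $T$ is $R_\Pi$, and $\LCC^U$ if $T$ is $R_U$.
Morphisms of models preserve the type formers which present the structure of $LX$, so we have a functor $L : \Mod{T} \to \K_T$.

\subsection{Finite limits of models}

The $\infty$-category $\K_T$ has finite limits, and the conservative forgetful functor to $\infty$-categories preserves them.
Indeed, slices, cores and mapping spaces of $C_1 \times_{C_0} C_2$ are pullbacks of those of the $C_k$.
Hence finite limits and dependent products are computed componentwise, and a map with univalent components is univalent.
Since cartesian squares into $p_n$ in $C_0$ are unique, the maps $p_n$ define a map in the pullback in a unique way,
and both being a pullback of this map and being equivalent to it are detected componentwise.

\begin{prop}\label{prop:lex}
The functor $L$ induces a conservative left exact functor $\M(T) \to \K_T$.
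\end{prop}
\begin{proof}
By Theorem~\ref{thm:isaev}, Corollary~\ref{cor:display} and Theorem~\ref{thm:approx}, a morphism $f$ is a weak equivalence if and only if $Lf$ is an equivalence.
So $L$ induces a conservative functor.
It clearly preserves the terminal object.
All models are fibrant, so it remains to consider the strict pullback $P = X \times_Z Y$ of a fibration $f : X \to Z$ and a morphism $g : Y \to Z$,
and to show that $LP \to LX \times_{LZ} LY$ is an equivalence.

We claim that, given an open box in a type of $X$, every filler of its image in $Z$ lifts to a filler in $X$.
As in Lemma~\ref{lem:fill}, path types reduce this to dimension one, where fillers are terms of a contractible type.
Choose any filler $t$ in $X$, connect $f(t)$ to the given filler by a path, and lift this path.
This proves the claim.

Thus $A^\square(\Delta) \to f(A)^\square(f(\Delta))$ is a fibration for every closed type $A$ of $X$.
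For a closed type of $P$, the corresponding cubical set is the strict pullback of those of $X$ and $Y$ over that of $Z$, and so it is the homotopy pullback.
By Lemma~\ref{lem:map}, our functor is fully faithful.

Every object of $LX \times_{LZ} LY$ is equivalent to a triple $(A,B,e)$, where $A$ and $B$ are closed types and $e : f(A) \to g(B)$ is a homotopy equivalence.
Lift $e$ to an equivalence $A \to A_1$.
Then $(A_1,B)$ is a closed type of $P$ whose image is equivalent to $(A,B,e)$.
\end{proof}

\section{Gluing of models}
\label{sec:gluing}

From now until the end of section~\ref{sec:comparison}, $T$ is one of $R_\Sigma$, $R_\Pi$ and $R_U$, and $X$ is a model of $T$.
In this section we glue $X$ to a category of simplicial presheaves.

\subsection{Nerves}

Let $C$ be a small $\infty$-category, and let $\mathfrak{c}$ be a simplicial category with the same objects which presents it.
Let $\E$ be the topos of simplicial presheaves on $\mathfrak{c}$ with the injective model structure.
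It is a proper simplicial model category which presents $\PP(C)$.
Its cofibrations are the monomorphisms and its weak equivalences are objectwise, so the pushout product of a monomorphism and a trivial cofibration is a trivial cofibration.
The dependent product along a fibration is a right Quillen functor, and it presents the dependent product of $\PP(C)$.
We call $Z$ \emph{injective} if $Z \to 1$ is a trivial fibration; every object embeds in an injective one.
A map is \emph{$\kappa$-small} if its fibres over all simplices have cardinality less than $\kappa$.

\begin{thm}[{Shulman \cite[Sections 5 and 8]{shulman}}]\label{thm:shulman}
For every sufficiently large inaccessible $\kappa$, there is a $\kappa$-small fibration $\tilde V \to V$ in $\E$ such that $V$ is fibrant and the following holds.
If $Z \to W$ is a $\kappa$-small fibration and $W_0 \subseteq W$, then every cartesian square from $Z|_{W_0} \to W_0$ to $\tilde V \to V$ extends to a cartesian square from $Z \to W$.
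\end{thm}

This is the universe of \cite[Theorem~5.22]{shulman}.
It has the extension property because it is a universe for a relatively acyclic notion of fibred structure.

\begin{defn}
A \emph{nerve} for $X$ is a functor $N : \Psh(X) \to \E$ such that $N$ preserves finite limits, $N\tau$ is a fibration, and $NI$ is weakly contractible.
\end{defn}

\begin{prop}\label{prop:nerve}
For every functor $F : C \to LX$, there is a nerve $N$ such that $N\Gamma$ presents the presheaf $\Map_{LX}(F(-),\Gamma)$, naturally in the context $\Gamma$.
\end{prop}
\begin{proof}
Let $R$ be the right Quillen functor from cubical sets to simplicial sets determined by a cosimplicial frame on the point.
For fibrant $K$, the simplicial set $RK$ is the derived space of maps from the point to $K$, so it has the homotopy type of $K$.
The functor $P \mapsto RP^\square$ takes values in simplicial presheaves on $X$, preserves limits, and sends $\tau$ to a projective fibration.
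By Lemma~\ref{lem:map}, the projectively fibrant object $R\Gamma^\square$ presents $\gamma^* y(\Gamma)$.

By \cite[Proposition~4.2.4.4]{htt}, the functor $c \mapsto \gamma^* y(Fc)$ is presented by a simplicial functor $M$ from $\mathfrak{c}$ to simplicial presheaves on $X$.
We may take $M$ to be a projective cell complex, with cells $\mathfrak{c}(c,-) \times \Gamma \times (\partial\Delta^k \to \Delta^k)$.
Define
\[ (NP)(c) = \Map(M(c), RP^\square). \]
The functor $Q \mapsto \Map(M(-),Q)$ has the left adjoint $- \otimes_{\mathfrak{c}} M$.
The pushout product of a map $Z \to W$ in $\E$ with a cell of $M$ is the pushout product of $Z(c) \to W(c)$ with $\Gamma \times (\partial\Delta^k \to \Delta^k)$.
Hence the left adjoint sends injective (trivial) cofibrations to projective (trivial) cofibrations, and so $N\tau$ is a fibration.
Each $M(c)$ is cofibrant and $\gamma^*$ is fully faithful, so $N\Gamma$ presents
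\[ \Map_{\PP(X)}(\gamma^* yF(-), \gamma^* y(\Gamma)) \simeq \Map_{LX}(F(-),\Gamma). \]
In particular, $NI$ is weakly contractible.
\end{proof}

\subsection{The glued universe}

Fix a nerve $N$.
Let $\G$ be the category whose objects $\bb{P}$ consist of a presheaf $P$ on $X$, an object $P'$ of $\E$, and a map $P' \to NP$.
We call $P$ and $P'$ the first and the second component of $\bb{P}$.
For a map $\bb{Q} \to \bb{P}$, we put
\[ Q^\circ = NQ \times_{NP} P', \]
so that $Q' \to P'$ factors through $Q^\circ$.
Finite limits in $\G$ are componentwise.

The dependent product of $\bb{B} \to \bb{A}$ along $\bb{A} \to \bb{P}$ is the following object $\bb{Q}$.
Its first component is the dependent product $Q$ in $\Psh(X)$.
Evaluation induces a map $e : Q^\circ \times_{P'} A' \to B^\circ = NB \times_{NA} A'$, and
\begin{equation}\label{eq:pi}
Q' \to Q^\circ \text{ is the dependent product of } e^* B' \text{ along } Q^\circ \times_{P'} A' \to Q^\circ.
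\end{equation}
Indeed, let $\bb{Z}$ be an object over $\bb{P}$.
A map $Z \to Q$ over $P$ determines a map $Z' \to Q^\circ$, and its lifts to $Q'$ are the maps $Z' \times_{P'} A' \to B'$ over $B^\circ$.

Choose an injective object $J$ of $\E$ which contains the coproduct of four points.
Let $\bb{I}$ have the components $I$ and $I' = NI \times J$.
It has four points $0,1,2,3$, which are disjoint in $I'$ and whose first components are $\lft$, $\rgt$, $\lft$, $\lft$.
The points $0$ and $1$ will be the endpoints.
Every point $1 \to I'$ is a trivial cofibration, since $I'$ is weakly contractible.

A \emph{level} $\alpha$ is an element of $\{0,1,\ldots,\omega\}$ if $T = R_U$; otherwise the only level is $\omega$.
Put $\Ty_\omega = \Ty$ and let $\tau_\alpha : \Tm_\alpha \to \Ty_\alpha$ be the restriction of $\tau$.
The subscript ${<}\alpha$ denotes the union over all smaller levels.
We make the following choices by induction on $\alpha$.

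First, choose an inaccessible $\kappa_\alpha$ to which Theorem~\ref{thm:shulman} applies.
We take it larger than the previous cardinals and than the sizes of $\mathfrak{c}$, $J$, $N\Tm$, $N\Ty$ and the objects chosen at smaller levels.
We also take it so large that every map of $\kappa_\alpha$-small objects factors through a $\kappa_\alpha$-small object as a trivial cofibration followed by a fibration.

Second, choose $\tilde V_\alpha \to V_\alpha$ as in Theorem~\ref{thm:shulman}, in such a way that it restricts to $\tilde V_{<\alpha} \to V_{<\alpha}$ along a monomorphism $V_{<\alpha} \to V_\alpha$.
To do this, take any $V$ as in the theorem.
The extension property gives compatible cartesian squares over maps $V_\beta \to V$ for $\beta < \alpha$.
Factor $V_{<\alpha} \to V$ as a monomorphism followed by a trivial fibration $V_\alpha \to V$, and pull back $\tilde V$.
Fibrancy and the extension property are inherited by $V_\alpha$.

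Third, define $\btau_\alpha : \bTm_\alpha \to \bTy_\alpha$.
Its first component is $\tau_\alpha$.
In the internal language of $\E$, writing $N\Tm(A)$ for the fibre of $N\tau$ over $A$, we put
\begin{align*}
\Ty'_\alpha & = \Lambda_\alpha \times \Sigma(A : N\Ty_\alpha)\,(N\Tm(A) \to V_\alpha), \\
\Tm'_\alpha & = \Sigma((l,A,v) : \Ty'_\alpha)\,\Sigma(a : N\Tm(A))\,\tilde V_\alpha(v(a)).
\end{align*}
Here $\Lambda_\alpha$ is an object of \emph{labels}, which is chosen as follows.
Let $\bar S'_\alpha$ be the second component of the object of isomorphism data for the map defined by the same formulas without the factor $\Lambda_\alpha$.
These objects form an increasing chain.
We take the $\Lambda_\alpha$ to be an increasing chain of injective objects with compatible monomorphisms
\begin{equation}\label{eq:labels}
\bar S'_\alpha \amalg \{*\} \to \Lambda_\alpha.
\end{equation}
At the lowest level we embed $\bar S'_\alpha \amalg \{*\}$ in an injective object, and at the other levels we embed $\Lambda_{<\alpha} \amalg_{\bar S'_{<\alpha}} \bar S'_\alpha$.

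The objects $\bTy_\alpha$ form an increasing chain, and each $\btau_\alpha$ is the restriction of $\btau = \btau_\omega : \bTm \to \bTy$.
If $\bb{Q} \to \bb{P}$ is a pullback of $\btau_\alpha$, then both $Q' \to Q^\circ$ and $Q^\circ \to P'$ are $\kappa_\alpha$-small fibrations.
There is a converse.

\begin{lem}\label{lem:realign}
Let $\bb{Q} \to \bb{P}$ be a map such that $Q' \to Q^\circ$ is a $\kappa_\alpha$-small fibration.
Then every cartesian square from $Q \to P$ to $\tau_\alpha$ is the first component of a cartesian square from $\bb{Q} \to \bb{P}$ to $\btau_\alpha$.
The second component can be prescribed over any subobject of $P'$, and its label $P' \to \Lambda_\alpha$ can be any map which extends the prescribed one.
\end{lem}
\begin{proof}
By the definition of $\btau_\alpha$, a second component consists of a map $P' \to \Lambda_\alpha$ and a cartesian square from $Q' \to Q^\circ$ to $\tilde V_\alpha \to V_\alpha$.
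The former extends from a subobject because $\Lambda_\alpha$ is injective, and the latter extends by Theorem~\ref{thm:shulman}.
\end{proof}

We will also need the construction which underlies the proof of univalence in \cite{kl-simplicial} and the Glue types of \cite{cchm}.

\begin{lem}\label{lem:glue}
Let $i : K \to H$ be a monomorphism in $\E$, let $Y \to H$ and $Z \to K$ be fibrations, and let $w : Z \to i^*Y$ be a weak equivalence over $K$.
Then $Y \times_{i_* i^* Y} i_* Z \to H$ is a fibration.
\end{lem}
\begin{proof}
A map over $H$ from $W$ to this object is a pair of maps $u : W \to Y$ over $H$ and $z : i^*W \to Z$ over $K$ with $wz = i^*u$.
Suppose that such a pair is given and that $W \to W_1$ is a trivial cofibration over $H$.
Extend $u$ to $u_1 : W_1 \to Y$.
The map $w$ is a weak equivalence between fibrant objects of the simplicial model category $\E/K$.
So there are an extension $z_1 : i^*W_1 \to Z$ of $z$ and a simplicial homotopy over $K$ from $i^*u_1$ to $wz_1$ which is constant on $i^*W$.
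Together with the constant homotopy on $W$, this is a homotopy on $W \cup i^*W_1$.
Extend it to a homotopy over $H$ on $W_1$ which starts at $u_1$.
Its other end and $z_1$ form the required extension of $(u,z)$.
\end{proof}

\subsection{Construction of the glued model}

We use the standard description of models by universes \cite{awodey,kl-simplicial}.
The premises of each rule form an object which is built from $\tau$ by finite limits and dependent products.
An operation is a map out of this object, and an equation is an equality of such maps.
For $\Sigma$, $\Pi$ and $\Path$, the whole structure amounts to a cartesian square from the generic family of pairs, functions or paths to $\tau$.
The same description makes sense for $\btau$ in $\G$, and taking the first component preserves all the objects involved.

\begin{thm}\label{thm:gluing}
The map $\btau$ carries the operations of $T$, satisfying its equations, whose first components are the operations of $X$.
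If $T = R_U$, then the universes are the subobjects $\bTy_n$.
\end{thm}

Thus we obtain a large model $\Gl(N)$ of $T$.
Its types are maps to $\bTy$, and its contexts are obtained from the terminal object by iterated pullbacks of $\btau$.
Choosing the first components of these pullbacks as in $X$, we get a strict morphism $\pi : \Gl(N) \to X$.

\begin{proof}
\emph{Step 1: the interval and the universes.}
The map $I' \to NI$ is a fibration, so Lemma~\ref{lem:realign}, applied to $\bb{I} \to 1$ at the lowest level, gives the interval type.
A unit type is obtained in the same way.
The map $\Ty'_n \to N\Ty_n$ is a fibration, because $\Lambda_n$ and $V_n$ are fibrant and $N\tau_n$ is a fibration.
It is $\kappa_{n+1}$-small, so the lemma, applied to $\bTy_n \to 1$, gives a type $U_n$ of level $n+1$.

\emph{Step 2: $\Sigma$, $\Pi$ and $\Path$.}
For one of these type formers, let $\bb{P}_\alpha$ be the object of premises of level $\alpha$, and let $\bb{Q} \to \bb{P}_\alpha$ be the generic family of pairs, functions or paths.
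The objects $\bb{P}_\alpha$ form an increasing chain, and these families are restrictions of one another.
The map $Q' \to Q^\circ$ is $\kappa_\alpha$-small since $\kappa_\alpha$ is inaccessible.
We claim that it is a fibration.
For $\Sigma$ it is a composite of two pullbacks of $\tilde V_\alpha \to V_\alpha$, and for $\Pi$ the claim follows from \eqref{eq:pi}.
For $\Path$, formula \eqref{eq:pi} shows that $Q'$ is the object of sections along $I'$ of a fibration over $Q^\circ \times I'$, with given values at $0$ and $1$.
A lifting problem against a trivial cofibration $W \to W_1$ transposes to one against the trivial cofibration
\[ (W \times I') \cup (W_1 \times \{0,1\}) \to W_1 \times I', \]
which proves the claim.
Now apply Lemma~\ref{lem:realign} by induction on $\alpha$, prescribing over $P'_{<\alpha}$ the squares which are already constructed.
This defines the type former and shows that each $\bTy_n$ is closed under it.

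\emph{Step 3: the family underlying $\iso$.}
Let $\bb{S}_\alpha$ be the object of isomorphism data for $\btau_\alpha$, so that $S'_\alpha = \bar S'_\alpha \times \Lambda_\alpha \times \Lambda_\alpha$.
Put $\bb{S} = \bb{S}_\omega$, and let $f : \bb{A} \to \bb{B}$ be the generic map over $\bb{S}$.
The rest of the generic datum gives an inverse of $f'$ up to $I'$-homotopy, so $f'$ is a weak equivalence.

In $\Psh(X)$, let $H \to S \times I$ be the pullback of $\tau$ along $\iso$, and let $t : A \times I \to H$ be coercion along the generic line $\lambda j.\,\iso(s,j)$.
Put
\[ H^\circ = NH \times_{N(S \times I)} (S' \times I'). \]
This is a fibration over $S' \times I'$ whose restrictions to $0$ and $1$ are $A^\circ$ and $B^\circ$.
By the equations of $X$, the induced map $t^\circ : A^\circ \times I' \to H^\circ$ has the ends $\mathrm{id}$ and $f^\circ$.
We will construct
\begin{enumerate}
\item[(a)] a fibration $H' \to H^\circ$ which restricts to $A' \to A^\circ$ and to $B' \to B^\circ$ and is $\kappa_\alpha$-small over $S'_\alpha$ for every $\alpha$, and
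\item[(b)] a map $t' : A' \times I' \to H'$ over $t^\circ$ with the ends $\mathrm{id}$ and $f'$.
\end{enumerate}

By right properness, the inclusions $i : A^\circ \to H^\circ$ and $B^\circ \to H^\circ$ are trivial cofibrations.
Since $B^\circ \to S'$ is a fibration, the second inclusion has a retraction $r : H^\circ \to B^\circ$ over $S'$, which is a weak equivalence.
Lifting against $A' \times \{1\} \to A' \times I'$, we find a map $v : A' \times I' \to B'$ over $r t^\circ$ whose end at $1$ is $f'$.
Its end at $0$ is then also a weak equivalence.
This end factors as
\[ A' \xrightarrow{\ w\ } i^* r^* B' \longrightarrow B', \]
where $w$ is a map over $A^\circ$.
The second map is a pullback of the weak equivalence $ri$ along a fibration, so $w$ is a weak equivalence.
Define
\[ H' = r^* B' \times_{i_* i^* r^* B'} i_* A'. \]
By Lemma~\ref{lem:glue}, it is a fibration over $H^\circ$.
This construction commutes with restriction to subobjects of $H^\circ$.
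Over $A^\circ$ it gives $A'$.
Over $B^\circ$, which is disjoint from $A^\circ$, it gives $B'$.
Over $S'_\alpha$ it involves only $\kappa_\alpha$-small maps.
This proves (a).
For (b), note that $i^*(A' \times I') = A' \times \{0\}$.
So $v$ and the identity of $A'$ define a map $t' : A' \times I' \to H'$, and it has the required ends.
We have obtained a map $\bb{H} \to \bb{S} \times \bb{I}$ and a map $\bb{t} : \bb{A} \times \bb{I} \to \bb{H}$ over $\bb{S} \times \bb{I}$.

\emph{Step 4: the operation $\iso$.}
By induction on $\alpha$, apply Lemma~\ref{lem:realign} to the restriction of $\bb{H}$ to $\bb{S}_\alpha \times \bb{I}$.
Over $S'_\alpha \times \{0,1\}$ we prescribe the squares which define $\bb{A}$ and $\bb{B}$, and over $S'_{<\alpha} \times I'$ those which are already constructed.
We choose the label so that it is the projection to $\bar S'_\alpha \subseteq \Lambda_\alpha$ on $S'_\alpha \times \{2\}$ and the constant $*$ on $S'_\alpha \times \{3\}$.
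This agrees with the smaller levels, and it is possible because $\Lambda_\alpha$ is injective.
We get $\iso : \bb{S} \times \bb{I} \to \bTy$ with the correct endpoints, under which each $\bTy_n$ is closed.

Consider its transpose $\bb{S} \to \bTy^{\bb{I}}$ and the inclusion $\bTy \to \bTy^{\bb{I}}$ of constant lines.
We claim that
\begin{equation}\label{eq:mono}
S' \amalg \Ty' \to (\bTy^{\bb{I}})' \text{ is a monomorphism.}
\end{equation}
Indeed, an element of $S' = \bar S'_\omega \times \Lambda_\omega \times \Lambda_\omega$ is recovered from the labels of the corresponding line at $2$, $0$ and $1$.
A constant line is determined by its value at $0$.
Finally, the labels at $2$ and $3$ are equal for a constant line, while for a line coming from $S'$ they lie in different summands of \eqref{eq:labels}.

\emph{Step 5: the operation $\coe$.}
Let $\bb{D}$ be the object of pairs consisting of a line of types and a term at its left end.
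We need a map $\bb{D} \times \bb{I} \to \bTm$ over the evaluation map to $\bTy$, with the operation $\coe$ of $X$ as its first component.
This is the same as a lift of the resulting map
\[ D' \times I' \to \Tm^\circ = N\Tm \times_{N\Ty} \Ty' \]
along the fibration $\Tm' \to \Tm^\circ$.
Pulling back \eqref{eq:mono} to $D'$, we get a monomorphism $A' \amalg \Tm' \to D'$.
We prescribe the lift on three subobjects.
On $D' \times \{0\}$ it is the given term.
On $\Tm' \times I'$ it is the first projection; this is a lift because $X$ satisfies $\rho$.
On $A' \times I'$ it is $t'$ followed by $H' \to \Tm'$; this is a lift by the definition of $t$.
These maps agree on the intersections.
The inclusion
\[ (D' \times \{0\}) \cup ((A' \amalg \Tm') \times I') \to D' \times I' \]
is a trivial cofibration, so the lift extends.
The three prescriptions give, respectively, the equation at $\lft$, the rule $\rho$, and the computation rule for $\iso$.
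\end{proof}

\subsection{Homotopy canonicity}

The type $\Nat$ belongs to $\Ty_0$, has constructors $\mathit{zero}$ and $\mathit{suc}$, and has the usual dependent eliminator with definitional computation rules.

\begin{proof}[Proof of Theorem~\ref{thm:canonicity}]
Let $X$ be the initial model of $R_U$ with $\Nat$.
Apply Proposition~\ref{prop:nerve} to the functor from the point which picks the terminal object of $LX$.
Then $\E$ is the category of simplicial sets and $N\Gamma \simeq \Map_{LX}(1,\Gamma)$.
Let us add natural numbers to $\Gl(N)$.

Factor $N(\mathit{zero})$ as a trivial cofibration $1 \to W_0$ followed by a fibration $W_0 \to N(\Nat)$.
Inductively, factor the composite of $W_k \to N(\Nat)$ and $N(\mathit{suc})$ as a trivial cofibration $W_k \to W_{k+1}$ followed by a fibration.
We take all $W_k$ to be $\kappa_0$-small.
Horns are connected, so the map from $\Nat' = \coprod_k W_k$ to $N(\Nat)$ is a fibration.
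This defines an object $\bb{Nat}$ of $\G$ with a zero and a successor, and it is a type of level $0$ by Lemma~\ref{lem:realign}.

Let $\bb{P}$ be the object of premises of the eliminator, and let $\bb{Q} \to \bb{P} \times \bb{Nat}$ be the generic family.
The eliminator of $X$ gives a section of $Q^\circ \to P' \times \Nat'$, which we lift to $Q'$ over $P' \times W_k$ by induction on $k$.
The computation rules prescribe the lift on $P' \times 1 \subseteq P' \times W_0$ and, given the lift at stage $k$, on $P' \times W_k \subseteq P' \times W_{k+1}$.
These inclusions are trivial cofibrations, so the lifts exist.

Now $\pi : \Gl(N) \to X$ preserves $\Nat$, so it has a section by initiality.
Hence, for every closed term $t : \Nat$, the vertex $N(t)$ lifts to some $W_k$.
This simplicial set is connected and contains a vertex over $N(\mathit{suc}^k(\mathit{zero}))$.
So $t$ and $\mathit{suc}^k(\mathit{zero})$ lie in one component of $\Map_{LX}(1,\Nat)$, and Corollary~\ref{cor:display} gives a path between them.
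\end{proof}

\section{Homotopy theory of models of theories with regularity}
\label{sec:comparison}

The goal of this section is the following proposition, from which Theorem~\ref{thm:main} will follow.

\begin{prop}\label{prop:lift}
For every morphism $F : C \to LX$ of $\K_T$, there are a morphism $\pi : Y \to X$ of small models of $T$
and an equivalence $\Phi : LY \to C$ in $\K_T$ such that $F\Phi \simeq L\pi$.
\end{prop}

\subsection{The glued $\infty$-category}

Let $N$ be the nerve associated with $F$ by Proposition~\ref{prop:nerve}.
Let $\D$ be the $\infty$-category whose objects consist of $\Gamma \in LX$, $Z \in \PP(C)$, and a map $Z \to \Map_{LX}(F(-),\Gamma)$.
Its finite limits are componentwise.
Every object $\bb{P}$ of $\G$ whose first component is a context presents an object $|\bb{P}|$ of $\D$, functorially in $\bb{P}$.
Define $j : C \to \D$ by
\[ j(c) = (Fc,\ y(c),\ y(c) \to \Map_{LX}(F(-),Fc)). \]

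\begin{lem}\label{lem:j}
There is a natural equivalence $\Map_\D(j(c),(\Gamma,Z)) \simeq Z(c)$.
The functor $j$ is fully faithful and left exact, and $|-| : \Gl(N) \to \D$ is exact.
If $T$ has $\Pi$ types, then $j$ preserves dependent products and $|-|$ sends $\Pi$ types to dependent products.
\end{lem}
\begin{proof}
By the Yoneda lemma, the mapping space in question is the pullback of $Z(c) \to \Map(Fc,\Gamma)$ along the identity.
It follows that $j$ is fully faithful, and it is left exact because $F$ and $y$ are.
The components of a display map of $\Gl(N)$ are a display map of $X$ and a fibration of $\E$, so $|-|$ preserves its pullbacks.
Also $|1|$ and $|\bb{I}|$ are terminal.

Suppose that $T$ has $\Pi$ types.
The argument for \eqref{eq:pi} applies to $\D$, with $\Map_{LX}(F(-),-)$ in place of $N$, and shows that $\D$ has dependent products given by the same formula.
For a $\Pi$ type of $\Gl(N)$, the first component is a $\Pi$ type of $X$.
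All pullbacks in \eqref{eq:pi} are pullbacks of fibrations, and the dependent product there is that of a fibration along a fibration.
Hence $|-|$ preserves each step of the construction.
Finally, consider the comparison map from the image under $j$ of a dependent product to the dependent product of the images.
Its first component is invertible because $F$ preserves dependent products.
The value of its second component at $c$ is obtained by applying $\Map_\D(j(c),-)$, so it is invertible because $j$ is fully faithful and preserves pullbacks.
\end{proof}

\begin{lem}\label{lem:types}
Let $\bb{P}$ be an object of $\G$ such that $P$ is a context and $P'$ is $\kappa_\alpha$-small, and fix an equivalence $j(c) \simeq |\bb{P}|$.
Let $e \to c$ be a map of $C$, and let $A \in \Ty_\alpha(P)$ be a type such that $P.A$ is equivalent to $Fe$ over $P \simeq Fc$.
Then $A$ is the first component of a map $\bb{A} : \bb{P} \to \bTy_\alpha$ such that $|\bb{P}.\bb{A}|$ is equivalent to $j(e)$ over $j(c)$.
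\end{lem}
\begin{proof}
Let $Q = P.A$ and $Q^\circ = NQ \times_{NP} P'$.
This is a homotopy pullback.
So the map $j(e) \to |\bb{P}|$ and the equivalence $Fe \simeq Q$ define a map $j(e) \to |(Q,Q^\circ)|$ over $|\bb{P}|$ whose first component is invertible.
By Lemma~\ref{lem:j}, it is represented by a vertex of $Q^\circ(e)$, that is, by a map $\mathfrak{c}(-,e) \to Q^\circ$.
Factor this map as a trivial cofibration followed by a $\kappa_\alpha$-small fibration $Q' \to Q^\circ$.
Then $j(e) \simeq |(Q,Q')|$ over $|\bb{P}|$, and Lemma~\ref{lem:realign} gives $\bb{A}$.
\end{proof}

\subsection{The submodel of good types}

Let $\cS_\omega$ be the class of all maps of $C$, and let $j(\cS_\alpha)$ be the class of maps of $\D$ which are equivalent to images of maps in $\cS_\alpha$.
A type $A$ of $\Gl(N)$ in a context $\Gamma$ is \emph{$\alpha$-good} if it has level $\alpha$ and $|\Gamma.A| \to |\Gamma|$ belongs to $j(\cS_\alpha)$.
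Let $Y_1$ consist of the contexts built from $\omega$-good types, the $\omega$-good types over them, and all terms of these types.
Since $j$ is fully faithful and left exact, $\alpha$-good types are stable under substitution along maps between contexts of $Y_1$.

\begin{lem}\label{lem:good}
Over contexts of $Y_1$, the $\alpha$-good types contain $I$ and are closed under $\Path$, $\iso$, $\Sigma$ and, if $T$ has them, $\Pi$ types.
\end{lem}
\begin{proof}
The class $\cS_\alpha$ contains the equivalences and is closed under composition, which takes care of $I$, of a unit type, and of $\Sigma$.
The case of $\Pi$ follows from Lemma~\ref{lem:j}.

Let $D$ be an $\alpha$-good type over $\Gamma.I$, and let $a : D[\lft]$.
By Lemma~\ref{lem:fill}, the composite
\[ |\Gamma.(b : D[\rgt]).\Path(\lambda x.\,D,a,b)| \to |\Gamma.D[\rgt]| \to |\Gamma| \]
is invertible.
So the first map is equivalent to a section of the second one, and hence to a pullback of its diagonal.
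It therefore belongs to $j(\cS_\alpha)$.
Every type $\Path(\lambda x.\,D,a,b)$ is obtained from this one by substitution.

Let $s$ be an isomorphism datum over $\Gamma$ whose first type $A$ is $\alpha$-good.
The pullback of the display map of $x : I \vdash \iso(s,x)$ along the homotopy equivalence $\lft : \Gamma \to \Gamma.I$ is that of $A$.
So this type is $\alpha$-good, and we again conclude by substitution.
\end{proof}

Thus $Y_1$ is a model of $T$ over $X$ if $T$ is $R_\Sigma$ or $R_\Pi$.
If $T = R_U$, then the universes $\bTy_n$ need not be good, and we have to cut them down.
By Lemma~\ref{lem:j}, a vertex of $\Ty'_n(c)$ determines a map $j(c) \to |\bTy_n|$.
Let $U'_n(c)$ be the union of those components of $\Ty'_n(c)$ for which the pullback of $|\btau_n|$ along this map belongs to $j(\cS_n)$.
This defines a subobject $\bb{U}_n \subseteq \bTy_n$ with the same first component.
Let $\bb{p}_n$ be the restriction of $\btau_n$ to it.

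\begin{lem}\label{lem:universes}
The map $|\bb{p}_n|$ is equivalent to $j(p_n)$.
The objects $\bb{U}_n$ make $Y_1$ a model of $R_U$, and $\pi : Y_1 \to X$ is a morphism of such models.
\end{lem}
\begin{proof}
By assumption, $F(p_n)$ is equivalent to $U_n.\mathit{El} \to U_n$.
Represent the equivalence $Fu_n \simeq U_n$ by a vertex of $(NU_n)(u_n)$.
It defines an object $\bb{P}$ with the components $U_n$ and $\mathfrak{c}(-,u_n)$, and $|\bb{P}| \simeq j(u_n)$.
Apply Lemma~\ref{lem:types} to $\bb{P}$, the map $p_n$, and the generic type of level $n$.
We get a map $\bb{P} \to \bTy_n$ with invertible first component, along which $|\btau_n|$ pulls back to $j(p_n)$.
It therefore factors through $\bb{U}_n$ and gives $\chi : j(u_n) \to |\bb{U}_n|$.
For $c \in C$, consider the maps
\[ \Map_\D(j(c),j(u_n)) \xrightarrow{\ \chi\ } \Map_\D(j(c),|\bb{U}_n|) \longrightarrow (\D_{/j(c)})^\simeq. \]
Lemma~\ref{lem:univalent}, applied to $|-| : \Gl(N) \to \D$, shows that $|\btau_n|$ is univalent.
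So the second map is an inclusion of components, and its image consists of maps in $j(\cS_n)$.
Since $p_n$ is univalent and $j$ is fully faithful, the composite is an inclusion of components whose image consists of all maps in $j(\cS_n)$ with codomain $j(c)$.
Hence the first map is an equivalence.
By Lemma~\ref{lem:j}, the second component of $\chi$ is invertible as well, which proves the first claim.

The map $U'_n \to \Ty'_n$ is objectwise an inclusion of components, so it has the right lifting property with respect to all weak equivalences.
Hence $U'_n \to N\Ty_n$ is a $\kappa_{n+1}$-small fibration.
By Lemma~\ref{lem:realign}, $\bb{U}_n$ is a closed type of level $n+1$ over the type $U_n$ of $X$.
It is $(n+1)$-good because $u_n \to 1$ belongs to $\cS_{n+1}$.
If $\Gamma$ is a context of $Y_1$, then $|\Gamma| \simeq j(c)$ for some $c$.
It follows that a type $\Gamma \to \bTy_n$ factors through $\bb{U}_n$ if and only if it is $n$-good.
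So these universes are cumulative, and they are closed under the type formers by Lemma~\ref{lem:good}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
The restriction of $|-|$ to $Y_1$ factors through $j$.
This gives an exact functor $\Phi : Y_1 \to C$, and taking first components shows that $F\Phi \simeq \gamma\pi$.
It has the following properties for every context $\bb{\Gamma}$ of $Y_1$:
\begin{enumerate}
\item[(a)] Every map $e \to \Phi(\bb{\Gamma})$ is equivalent over $\Phi(\bb{\Gamma})$ to the image of a display map.
\item[(b)] If $\Phi$ inverts a display map $\bb{Q} \to \bb{\Gamma}$, then this map has a section.
\end{enumerate}
Property (a) follows from Corollary~\ref{cor:display} for $X$ and Lemma~\ref{lem:types} with $\alpha = \omega$.
In (b), the map $Q \to \Gamma$ is invertible in $LX$, so it has a section by Corollary~\ref{cor:display}.
This induces a section of $Q^\circ \to \Gamma'$.
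Both $Q^\circ \to \Gamma'$ and $Q' \to \Gamma'$ are weak equivalences, so $Q' \to Q^\circ$ is a trivial fibration and the section lifts to $Q'$.

The model $Y_1$ is large, but it has a small submodel $Y$ which satisfies (a) and (b).
To find it, start with the smallest submodel, adjoin the types and terms required by (a) and (b) for its contexts, close under the operations, and repeat countably many times.
Each stage is small because $C$ is small.

The induced functor $\Phi : LY \to C$ is left exact.
By (b) and Corollary~\ref{cor:display}, every map which it inverts has a section in the homotopy category of $LY$.
This section is also inverted by $\Phi$, so it has a section in turn, and both maps are invertible.
Thus $\Phi$ is conservative, and it is an equivalence by (a) and Theorem~\ref{thm:approx}.
If $T = R_U$, then it preserves the maps $p_n$ by Lemma~\ref{lem:universes}.
Finally, the mapping spaces of $\K_T$ are unions of components of spaces of functors, so the equivalence $F\Phi \simeq L\pi$ holds in $\K_T$.
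\end{proof}

\subsection{The equivalence and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions \ref{prop:lex} and~\ref{prop:lift}, the functor $L : \M(T) \to \K_T$ satisfies the third condition of Theorem~\ref{thm:approx}.
So it is an equivalence.
Let $X$ be a model of $R_U$.
If every type of $X$ lies in a universe, then every map of $LX$ lies in some $\cS_n$ by Corollary~\ref{cor:display}.
Conversely, suppose that every map of $LX$ lies in some $\cS_n$.
The types in $\bigcup_n \Ty_n$, with all their terms, form a submodel which contains every context up to homotopy equivalence.
This submodel is weakly equivalent to $X$.
\end{proof}

\begin{rem}\label{rem:coe0}
Let $T_0$ be the theory $\coe_0 + \sigma + sq + \Path + \mathit{wUA} + \Sigma$ of \cite{isaev}.
It has a coercion $\coe_0$ from $\lft$ to $\rgt$ only, and a primitive operation $sq : I \times I \to I$ with given values on three faces.
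The operation $\wedge$ is definable in $T_0$ \cite[subsection~2.2]{isaev}.
The formula
\[ \coe(\lambda x.\,D,d,i) = \coe_0(\lambda x.\,D[x \wedge i],d) \]
makes every model of $T_0$ a model of $R_\Sigma$ in which $\coe(-,-,\rgt) = \coe_0$.
The glued model over it is again a model of $T_0$.
Indeed, we define $\coe_0$ by the last equation, and we obtain $sq$ by lifting along the trivial fibration $I' \to NI$ with prescribed values on the three faces.
The rest of the proof is unchanged, so $\M(T_0) \simeq \Lex$.
\end{rem}

Let HoTT be the theory with unit, $\Sigma$, $\Pi$ and intensional identity types, function extensionality,
and a cumulative hierarchy of univalent universes containing every type, as in \cite{petrowitsch}.
Assuming sufficiently many inaccessible cardinals, \cite[Theorem~5.30]{petrowitsch} states that $L$ identifies the localization of the category of its models
with the $\infty$-category of elementary $\infty$-toposes with a universe hierarchy.
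We use this result, and its assumption, only in the next corollary.

There is a translation of HoTT into $R_U$ with a unit type.
Identity types are interpreted by path types as in \cite[subsection~2.1]{isaev}.
Function extensionality holds by exchanging the interval variable with the argument, and univalence holds by Lemma~\ref{lem:univalent}.

\begin{cor}\label{cor:conservative}
Let $\Gamma \vdash A$ be a type of HoTT.
Every term of its translation is connected by a path to the translation of a term of $A$.
Every type over the translation of $\Gamma$ is equivalent to the translation of a type over $\Gamma$.
In particular, a statement of HoTT follows from a set of axioms of HoTT in HoTT-I if and only if it follows from them in HoTT.
\end{cor}
\begin{proof}
Let $X_0$ be the initial model of HoTT, and let $X_1$ be that of $R_U$ with a unit type.
Every type of $X_1$ lies in a universe, since such types form a submodel.
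Localization functors preserve initial objects.
So $LX_0$ and $LX_1$ are both initial among elementary $\infty$-toposes with a universe hierarchy, by the cited theorem and by Theorem~\ref{thm:main}.
The translation induces a morphism $LX_0 \to LX_1$ between them, which must be an equivalence.
By \cite[Section~3]{kl}, this implies the two lifting properties.
For the last claim, put the finitely many axioms used in a proof into $\Gamma$.
\end{proof}

\section{The theory without regularity}
\label{sec:counterexample}

It remains to prove Theorem~\ref{thm:false}.
By the rule $\sigma$, every term $a : A$ in a model of $T_\Sigma$ has a loop
\[ \theta(A,a) = \pth(\lambda i.\,\coe(\lambda x.\,A,a,i)) : a \idtype a, \]
and morphisms of models preserve these loops.
Call a loop \emph{trivial} if it is connected to $\refl(a)$ by a path.

\begin{lem}\label{lem:twist}
There is a small model $Z$ of $T_\Sigma$ with a closed type $A$ and a closed term $a : A$ such that $\theta(A,a)$ is nontrivial,
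while $\theta(B,b)$ is trivial for every closed type $B$ equivalent to $A \times A$ and every closed term $b : B$.
\end{lem}
\begin{proof}
Apply Theorem~\ref{thm:gluing} to the terminal model of $R_\Sigma$ and to the nerve which is constant at the terminal simplicial set.
We get a model of $R_\Sigma$ defined by a Kan fibration $\Tm' \to \Ty'$.
Its interval is a contractible Kan complex with distinct endpoints, and its closed types include all countable Kan complexes.
Let $(A,a)$ be a pointed closed type of the homotopy type $K(\mathbb{Z}/2,1)$.

Let $\Omega \to \Tm'$ be the Kan fibration whose fibre over $(B,b)$ is $b \idtype b$.
It has the section $\refl$.
Let $W \subseteq \Tm'$ be the union of the components on which $B$ is a $K(\mathbb{Z}/2,1)$.
Over $W$, each fibre has two components, both contractible, and transport in the fibration preserves the component of $\refl$.
So the other components form a Kan fibration over $W$ with contractible fibres, which has a section.
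Extend this section by $\refl$ outside $W$.
We obtain loops $\ell(b) : b \idtype b$ for all terms $b : B$, and they are stable under substitution.
For closed terms, $\ell(b)$ is nontrivial exactly when $B$ is a $K(\mathbb{Z}/2,1)$.

Now we change the coercion.
Given $x : I \vdash D$ and $d : D[\lft]$, put
\begin{align*}
e & = \coe(\lambda x.\,D,d,\rgt), \\
u & = \pth(\lambda i.\,\coe(\lambda x.\,D,d,i)), \\
v & = \coe(\lambda k.\,\Path(\lambda x.\,D,d,\pat(\ell(e),k)),u,\rgt).
\end{align*}
Then $v$ has type $\Path(\lambda x.\,D,d,e)$, and we define $\coe^\ell(\lambda x.\,D,d,i) = \pat(v,i)$.
This operation agrees with $\coe$ at $\lft$ and at $\rgt$.
The equations of $T_\Sigma$ mention no other values of $\coe$, so replacing $\coe$ by $\coe^\ell$ gives a model of $T_\Sigma$.

The original coercion is regular, so in the new model
\[ \theta(B,b) = \coe(\lambda k.\,b \idtype \pat(\ell(b),k),\refl(b),\rgt). \]
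The term $\pth(\lambda i.\,\pat(\ell(b),i \wedge k))$ is a section of the same family over $k : I$, and its ends are $\refl(b)$ and $\ell(b)$.
By Lemma~\ref{lem:fill}, $\theta(B,b)$ is connected to $\ell(b)$ by a path.
Since $A \times A$ is not a $K(\mathbb{Z}/2,1)$, the new model has the required properties, except that it is large.
As in the proof of Proposition~\ref{prop:lift}, let $Z$ be a small submodel which contains $a$ and in which every type inhabited in the large model is inhabited.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
In the homotopy category of $\Lex$, every object $C$ has a multiplication $C \times C \to C$ with a two-sided unit $1 \to C$.
They are given by the binary product and the terminal object of $C$.
This property is invariant under equivalences of categories.
So it suffices to show that the model $Z$ of Lemma~\ref{lem:twist} has no such multiplication in the homotopy category of $\M(T_\Sigma)$.

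Suppose that $\mu : Z \times Z \to Z$ is one.
By Proposition~\ref{prop:lex}, we get a left exact functor $m : LZ \times LZ \to LZ$.
The unit is also left exact, so it picks the terminal object.
Thus $m(x,1) \simeq x$ and $m(1,x) \simeq x$ naturally in $x$.
The object $(x,x)$ is the product of $(x,1)$ and $(1,x)$, so $m(x,x) \simeq x \times x$ naturally in $x$.
Hence the composite $\delta : Z \to Z$ of the diagonal and $\mu$ induces the functor $x \mapsto x \times x$ on $LZ$.
This functor is faithful on the homotopy category, since a map $h$ is recovered from $h \times h$ by composing with the diagonal and a projection.

Choose a trivial fibration $q : Z_1 \to Z$ with $Z_1$ cofibrant.
Since $Z$ is fibrant, $\delta q$ is represented by a strict morphism $g : Z_1 \to Z$.
Then $Lg$ is faithful on homotopy categories.
Lift $(A,a)$ along $q$ to $(A_1,a_1)$.
The type $g(A_1)$ is equivalent to $A \times A$, so the loop
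\[ g(\theta(A_1,a_1)) = \theta(g(A_1),g(a_1)) \]
is trivial.
In other words, $g$ sends the two maps $\theta(A_1,a_1)$ and $\refl(a_1)$ from the empty context to $a_1 \idtype a_1$ to homotopic maps.
By faithfulness and Corollary~\ref{cor:display}, $\theta(A_1,a_1)$ is trivial.
Applying $q$, we find that $\theta(A,a)$ is trivial, which contradicts Lemma~\ref{lem:twist}.
\end{proof}

\end{document}
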